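\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ex}{E_j^{\times}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
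\calclayout

\begin{document}

\title[Short proofs on Ax-Schanuel and strong minimality]{Short proofs of two theorems on Ax-Schanuel and strong minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{K}$ be a differentially closed field with constants $C$. We give short proofs of both main theorems of Aslanyan's paper \emph{Ax-Schanuel and strong minimality for the $j$-function}.

The first part concerns equations $E(x,y)$ with an Ax-Schanuel inequality whose exceptions are binary relations. Strong minimality of the fibres, their triviality and their induced structure all follow from one count of transcendence degrees. The original description of the induced structure needs a correction, which we supply. It does not affect the $j$-function.

The second part shows that a strongly minimal set in the $j$-reduct of $\mathcal{K}$ is geometrically trivial or non-orthogonal to $C$. We use neither the Existential Closedness theorem nor the amalgamation construction on which the known proof rests. The equations that arise are solved by linear algebra.
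\end{abstract}

\maketitle

\section{Introduction}

We work in a differentially closed field $\mathcal{K}=(K;+,\cdot,D,0,1)$ of characteristic $0$ and write $C$ for its constants. For $x\notin C$ put $\partial_x:=\frac{1}{Dx}D$.

In \cite{Asl21} Aslanyan drew two model theoretic conclusions from Ax-Schanuel inequalities. The first is about an equation $E(x,y)$ of the form
\[
R(x,y,\partial_xy,\ldots,\partial_x^my)=0,
\]
where $R\in C[X,Y_0,\ldots,Y_m]$ is irreducible over $C(X)^{\alg}$. To exclude finite fibres, it is understood that the equation has order $m\geq1$ and is not $\partial_xy=0$. Let $\cP\subseteq C[X,Y]$ be a set of non-zero polynomials. Call $a,b$ \emph{$\cP$-independent} if no member of $\cP$ vanishes at $(a,b)$ or at $(b,a)$. As in \cite[\S3.1]{Asl21}, $\mathcal{K}$ is taken to be sufficiently saturated, and in particular $\cP$ is small.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{Asl21}}]\label{thm:fibres}
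Suppose that
\begin{equation}\label{eq:AS}
\td\bigl(x_i,y_i,\partial_{x_i}y_i,\ldots,\partial_{x_i}^{m-1}y_i:1\leq i\leq n\,\big/\,C\bigr)\geq mn+1
\end{equation}
whenever $x_i,y_i\in K\setminus C$ satisfy $E(x_i,y_i)$ and the $y_i$ are pairwise $\cP$-independent. Let $s\in K\setminus C$ and $U:=\{y\in K\setminus C:E(s,y)\}$.
\begin{enumerate}
\item $U$ is strongly minimal and geometrically trivial.
\item Each definable subset of $U^n$ is a Boolean combination of Kolchin components of weakly $\cP$-special subvarieties of $U^n$.
\item If $R$ remains irreducible over $C(X,Y_0)^{\alg}$, for instance if it has degree one in $Y_m$, then it is a Boolean combination of the weakly $\cP$-special subvarieties themselves.
\end{enumerate}
\end{theorem}

Weakly special subvarieties are defined in Section \ref{sec:setup}. In \cite{Asl21} the conclusion of (3) is stated for every $R$. Example \ref{ex:components} shows that it fails in that generality, and (2) is the corrected form.

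The motivating case is the two-variable differential equation $E_j$ of the $j$-function. There \eqref{eq:AS} is a theorem of Pila and Tsimerman \cite{PT16}, and the conclusion is due to Freitag and Scanlon \cite{FS18}. Aslanyan's second theorem is about the reduct $\K:=(K;+,\cdot,E_j,0,1)$.

\begin{theorem}[{\cite[Theorem 1.2]{Asl21}}]\label{thm:dichotomy}
A strongly minimal set definable in $\K$ is geometrically trivial or non-orthogonal to $C$.
\end{theorem}

Let us compare our proofs with the earlier ones. The proof of Theorem \ref{thm:fibres} in \cite{Asl21} uses stable embeddedness to move parameters into $U$. We observe instead that a relation with $e$ coefficients cannot hold on $e+1$ unrelated tuples of solutions, wherever the coefficients lie. This is an elementary version of the Morley sequence argument of \cite{FS18}, with a count in place of canonical bases. Other proofs of strong minimality for Schwarzian equations appear in \cite{CFN20,CDFN22}. They do not address the general implication or the reduct.

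The larger saving is in Theorem \ref{thm:dichotomy}. The only earlier proof we know is spread over three papers. Aslanyan, Eterovi\'c and Kirby \cite{AEK21} derive Existential Closedness from Ax-Schanuel with derivatives for several commuting derivations. Aslanyan \cite{Asl22} strengthens it to the existence of generic solutions, constructs a Hrushovski amalgam and identifies it with $\K$. Then \cite{Asl21} axiomatises types by existential formulas and deduces the dichotomy. Section \ref{sec:reduct} replaces this whole chain, and uses Ax-Schanuel only for one derivation and without derivatives. There are two main points.
\begin{itemize}
\item The reduct does not see the derivatives of $j$, so we may take them to be indeterminates. Solving equations then amounts to the non-vanishing of a determinant, which follows from Rado's form of the marriage theorem.
\item The $j$-values in the strong closure of an element are algebraic over it and the parameters, and joining such closures creates no new $j$-values. This gives triviality at once, with no description of types.
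\end{itemize}

Predimensions and strong closures are due to Hrushovski \cite{Hru93}, and the predimension used here is that of \cite{Asl22}. The space of derivations in Lemma \ref{lem:solve} is taken from \cite{Kir09,AEK21}. Applying Rado's theorem to generic linear combinations is a familiar device of matroid theory (cf.\ \cite{Lov77}). Versions of Proposition \ref{prop:elementary} and Corollary \ref{cor:acl} occur in \cite{Asl21}; we prove them afresh.

Section \ref{sec:j} collects the facts we quote about $j$. Sections \ref{sec:fibres} and \ref{sec:reduct} prove the two theorems and can be read independently. Appendix \ref{app} recalls some generalities on strongly minimal sets.

\subsection*{Notation and conventions}
\begin{itemize}
\item $\mathcal{K}$ is saturated and uncountable, and \emph{small} means of cardinality less than $|K|$. For other models see Remark \ref{rem:saturation} and Appendix \ref{app}.
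\item $\td(\bar a/L)$ is the transcendence degree of $L(\bar a)$ over $L$, and $\Loc(\bar a/L)$ is the Zariski closure of $\bar a$ over $L$. We write $L\langle\bar a\rangle$ for the differential field generated by $\bar a$ over $L$.
\item We use the basic theory of $\mathrm{DCF}_0$ as in \cite{Mar96}: it eliminates quantifiers, the Kolchin topology is Noetherian, a $1$-type over a differential field is determined by its minimal differential polynomial, and $\acl(L\bar a)=L\langle\bar a\rangle^{\alg}$.
\end{itemize}

\section{Preliminaries on the $j$-function}\label{sec:j}

For non-constant $y$ let
\begin{gather*}
\Sch(y):=\frac{D^3y}{Dy}-\frac32\Bigl(\frac{D^2y}{Dy}\Bigr)^2,\qquad
\chi(y):=\Sch(y)+\rho(y)(Dy)^2,\\
\text{where}\quad\rho(Y):=\frac{Y^2-1968Y+2654208}{2Y^2(Y-1728)^2}.
\end{gather*}
The $j$-function satisfies $\chi=0$. We write $\Ex(z,j)$, and call $(z,j)$ an \emph{$\Ex$-point}, if $z,j$ are non-constant and $j$ satisfies this equation with $\partial_z$ in place of $D$. Equivalently,
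\[
\partial_z^3j=\eta(j,\partial_zj,\partial_z^2j),\qquad
\eta(Y_0,Y_1,Y_2):=\frac{3Y_2^2}{2Y_1}-\rho(Y_0)Y_1^3.
\]
Following \cite{Asl21}, put $E_j:=\Ex\cup C^2$. Then $E_j(0,y)$ defines $C$, so both $C$ and $\Ex$ are definable in $\K$.

Write $a\sim b$ if $\Phi_N(a,b)=0$ for some modular polynomial $\Phi_N\in\mathbb{Z}[X,Y]$. This is an equivalence relation, as it expresses isogeny of elliptic curves \cite{Lang}. The class of $a$, called its \emph{Hecke orbit}, lies in $\Q(a)^{\alg}$ and is therefore countable. Elements of distinct orbits are \emph{modularly independent}.

\begin{fact}\label{fact:functional}
If $\Ex(z,j)$ and $j^*\sim j$, then $\Ex(z^*,j^*)$ holds exactly when $z^*\in\PGL_2(C)z$.
\end{fact}

This is classical (see \cite[Lemmas 4.10 and 4.11]{Asl22}). By the chain rule, $\Ex(z,j)$ says that $\chi(j)=\Sch(z)$. The operator $\chi$ is constant on Hecke orbits, and the fibres of $\Sch$ are the $\PGL_2(C)$-orbits.

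\begin{fact}[Ax-Schanuel, {\cite[Theorem 1.3]{PT16}}]\label{fact:AS}
Let $(z_i,j_i)$, $1\leq i\leq n$, be $\Ex$-points, with $n\geq1$ and the $j_i$ pairwise modularly independent. Then
\[
\td\bigl(z_i,j_i,\partial_{z_i}j_i,\partial_{z_i}^2j_i:1\leq i\leq n\,\big/\,C\bigr)\geq3n+1.
\]
In particular $\td(\bar z,\bar j/C)>n$.
\end{fact}

\section{Ax-Schanuel and the geometry of fibres in $\mathrm{DCF}_0$}\label{sec:fibres}

\subsection{Setup and the main lemma}\label{sec:setup}

Assume the hypotheses of Theorem \ref{thm:fibres}. Let $L$ be any small algebraically closed differential subfield of $K$ containing $s$ and the coefficients of $R$ and of $\cP$. Over $L$ the derivations $D$ and $\partial:=\partial_s$ are interchangeable. Put $\nabla u:=(u,\partial u,\ldots,\partial^{m-1}u)$, and likewise for tuples.

\begin{definition}
A \emph{weakly $\cP$-special variety} over $L$ is an irreducible component of a Zariski closed subset of $K^n$ given by equations $P(y_i,y_k)=0$ with $P\in\cP$ and equations $y_i=a$ with $a\in L$. Its intersection with $U^n$ is a \emph{weakly $\cP$-special subvariety} of $U^n$.
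\end{definition}

\begin{lemma}\label{lem:count}
If $u_1,\ldots,u_n\in U\setminus L$ are pairwise $\cP$-independent, then the $mn$ entries of $\nabla\bar u$ are algebraically independent over $L$.
\end{lemma}

\begin{proof}
Suppose $h(\nabla\bar u)=0$, where $h\neq0$ is a polynomial over $L$ with $e$ coefficients. Let $N:=e+1$. Since no $u_i$ is algebraic over $L$, there are realisations $\bar u^1,\ldots,\bar u^N$ of $\tp(\bar u/L)$ such that any two entries from different tuples are algebraically independent over $L$. (Embed the $N$-th tensor power of $L\langle\bar u\rangle$ over $L$, a differential domain, in $K$.) The $Nn$ entries are then pairwise $\cP$-independent. So \eqref{eq:AS}, with every $x_i$ equal to $s$, gives the first inequality in
\[
Nmn\leq\td(\nabla\bar u^1,\ldots,\nabla\bar u^N/\Q)\leq e+N(mn-1).
\]
The second holds because each $\nabla\bar u^l$ is a zero of $h$. Thus $N\leq e$, a contradiction.
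\end{proof}

This is our only use of \eqref{eq:AS}. So, as in \cite{Asl21}, its case $x_1=\cdots=x_n=s$ is enough for the theorem.

\subsection{Proof of Theorem \ref{thm:fibres}}

(1) By Lemma \ref{lem:count} with $n=1$, every $u\in U\setminus L$ has the irreducible polynomial $R(s,Y,\ldots,\partial^mY)$ as its minimal differential polynomial over $L$. So all these elements have the same type over $L$. Hence an $L$-definable subset of $U$, or else its complement in $U$, lies in $L$ and is finite by saturation. The generic solution of the equation over $L$ is non-constant and outside $L$, so $U$ is infinite. As $L$ is arbitrary, $U$ is strongly minimal.

Let $u,u_1,\ldots,u_n\in U\setminus L$ with $u\in\acl(L\bar u)=L(\nabla\bar u)^{\alg}$. After discarding redundant $u_i$, we may assume they are pairwise $\cP$-independent. By the lemma, $u$ is not $\cP$-independent of all of them, so $u\in L(u_i)^{\alg}$ for some $i$. Thus $U$ is geometrically trivial.

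\smallskip
(2) Let $\bar u\in U^n$ and $W:=\Loc(\bar u/L)$. Renumber so that $u_1,\ldots,u_d$ is a transcendence basis of $L(\bar u)$ over $L$. The lemma applies to this basis, so
\begin{equation}\label{eq:order}
\td(L\langle\bar u\rangle/L)=md=m\cdot\td(\bar u/L).
\end{equation}
It also shows that each $u_i$ with $i>d$ either lies in $L$ or satisfies a relation from $\cP$ with one of $u_1,\ldots,u_d$. Take a component, containing $W$, of the set defined by these $n-d$ equations. On it $y_1,\ldots,y_d$ are algebraically independent and the other coordinates are algebraic over them. So it has dimension $d$ and equals $W$. Thus $W$ is weakly $\cP$-special.

Now let $V$ be an irreducible Kolchin closed subset of $U^n$ over $L$, and take for $\bar u$ its generic point. By \eqref{eq:order}, every $\bar v\in W\cap U^n$ has $\td(L\langle\bar v\rangle/L)\leq md$. A proper specialisation lowers a finite transcendence degree, so $V$ is a Kolchin component of $W\cap U^n$. By quantifier elimination, every $L$-definable subset of $U^n$ is a Boolean combination of such sets $V$.

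\smallskip
(3) We have seen that loci over $L$ are weakly $\cP$-special. By compactness it suffices to show that tuples $\bar u,\bar v\in U^n$ with the same locus have the same type over $L$. Keep the numbering above, and extend $\bar u\mapsto\bar v$ to a field isomorphism from $M:=L(\bar u)^{\alg}$ onto $L(\bar v)^{\alg}$ over $L$.

For $i\leq d$ the elements $s,u_i$ are algebraically independent over $C$ by \eqref{eq:AS}, so the hypersurface $R(s,u_i,Y_1,\ldots,Y_m)=0$ is absolutely irreducible. By \eqref{eq:order}, the tuple $(\partial^lu_i:i\leq d,\ 1\leq l\leq m)$ has transcendence degree $d(m-1)$ over $M$. It is therefore generic over $M$ in the product of these $d$ hypersurfaces. The same holds for $\bar v$, so the isomorphism extends by $\partial^lu_i\mapsto\partial^lv_i$. The extension commutes with $\partial$ on $L$ and on the transcendence basis $\nabla u_1,\ldots,\nabla u_d$. It is therefore an isomorphism of differential fields, and $\tp(\bar u/L)=\tp(\bar v/L)$.

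Finally, if $R=aY_m+b$ with $a,b$ free of $Y_m$, then $a$ and $b$ are coprime over $C(X)^{\alg}$. They stay coprime over $C(X,Y_0)^{\alg}$, so the hypothesis of (3) holds. \qed

\subsection{The case of the $j$-function}

Write $\rho=p/q$ in lowest terms. The relation $\Ex$ is given by
\[
R=q(Y_0)\bigl(Y_1Y_3-\tfrac32Y_2^2\bigr)+p(Y_0)Y_1^4,
\]
which has degree one in $Y_3$ with coprime coefficients. By Fact \ref{fact:AS}, all three parts of Theorem \ref{thm:fibres} apply with $\cP=\{\Phi_N:N\geq1\}$. When $Ds=1$ we recover from \cite{FS18} that $\chi(y)=0$ defines a trivial strongly minimal set.

\subsection{Remarks on the statement}

Nothing in this subsection is needed for the proofs. It explains the formulation of Theorem \ref{thm:fibres}.

\begin{remark}\label{rem:saturation}
The theorem holds in any differentially closed field for which \eqref{eq:AS} passes to elementary extensions. This is automatic if $\cP$ is finite, or if the field realises all types in finitely many variables over the coefficients of $R$ and $\cP$.

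Some such convention is necessary. Let $E(x,y)$ be $\Ex(y,x)$, which is given by the irreducible polynomial $q(X)(Y_1Y_3-\frac32Y_2^2)-p(X)Y_1^2$. Let $\cP$ consist of the equations of all M\"obius transformations over $C$, so that $\cP$ is not small. Facts \ref{fact:functional} and \ref{fact:AS} give \eqref{eq:AS}. But if $y\in U$, then $U$ contains the disjoint infinite definable sets $y+C$ and $2y+C$.
\end{remark}

\begin{example}\label{ex:components}
We show that Kolchin components are needed in Theorem \ref{thm:fibres}(2). If $y=w+w^{-1}$ is non-constant, the chain rule gives $\chi(w^3)=\Sch(y)+Q(w)(Dy)^2$, where
\[
Q(Z)=\frac{9Z^4\rho(Z^3)-4Z^{-2}+6(Z^2-1)^{-2}}{(1-Z^{-2})^2}.
\]
This function has a pole at $12$ and none at $1/12$, so $Q(Z)\neq Q(Z^{-1})$. Put $Y_0=Z+Z^{-1}$. The two polynomials $Y_1Y_3-\frac32Y_2^2+Q(Z^{\pm1})Y_1^4$ in $Y_1,Y_2,Y_3$ are absolutely irreducible, non-proportional and conjugate over $C(Y_0)$. Their product, scaled to be primitive over $\Q[Y_0]$, is thus an absolutely irreducible $R\in\Q[Y_0,\ldots,Y_3]$.

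For non-constant $x,y$ the resulting equation $E(x,y)$ says that $y=w+w^{-1}$ for some $w$ with $\Ex(x,w^3)$. This $w$ is unique, since $Q(w)\neq Q(w^{-1})$. By Fact \ref{fact:AS}, $E$ satisfies \eqref{eq:AS} for the countable set $\cP=\Q[X,Y]\setminus\{0\}$.

For each of the two primitive cube roots of unity $\zeta$, let
\[
G_\zeta:=\bigl\{\bigl(w+w^{-1},\ \zeta w+(\zeta w)^{-1}\bigr):\Ex(s,w^3)\bigr\}\subseteq U^2.
\]
These two definable sets are infinite, and they are disjoint by uniqueness of $w$. Both lie on the irreducible conic $y_1^2+y_1y_2+y_2^2=3$. A Boolean combination of algebraic varieties meets the conic in a finite or cofinite set, so its trace on $U^2$ cannot be $G_\zeta$.
\end{example}

\section{Strongly minimal sets in the $j$-reduct}\label{sec:reduct}

In this section $\acl$, types, elementary maps and automorphisms refer to $\K$. This structure is saturated, being a reduct of $\mathcal{K}$.

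\subsection{The predimension}

The letters $A,B$ denote algebraically closed fields between $C$ and $K$, of finite transcendence degree over $C$. We write $AB$ for the algebraic closure of the compositum. Put
\[
J(A):=\{j\in A:\Ex(z,j)\text{ for some }z\in A\}.
\]
By Fact \ref{fact:functional}, $J(A)$ is a union of Hecke orbits, and
\begin{equation}\label{eq:full}
\text{if }j\in J(A),\ z\in K\text{ and }\Ex(z,j),\text{ then }z\in A.
\end{equation}
Let $\sigma(A)$ be the number of these orbits, and let $\delta(A):=\td(A/C)-\sigma(A)$. By Fact \ref{fact:AS}, $\sigma(A)$ is finite and $\delta(A)\geq0$. In particular $J(A)$ is countable.

\begin{definition}
The field $A$ is \emph{strong} if $\delta(B)\geq\delta(A)$ for all $B\supseteq A$. An extension $B$ of a strong field $A$ is \emph{tight} if $\delta(B)=\delta(A)$. An element of $K$ is \emph{generic} over a strong field $A$ if it lies in no tight extension of $A$.
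\end{definition}

Tight extensions are strong. Every finite set lies in a strong field, namely any field containing it with least $\delta$. Call $\Ex$-points $(z_1,j_1),\ldots,(z_n,j_n)$ \emph{new over $A$} if the $j_i$ are pairwise modularly independent and outside $J(A)$. Adjoining them raises $\sigma$ by at least $n$, so for strong $A$ they satisfy
\begin{equation}\label{eq:strong}
\td(\bar z,\bar j/A)\geq n.
\end{equation}
If $B$ is tight over $A$, it contains $n=\sigma(B)-\sigma(A)=\td(B/A)$ points which are new over $A$. By \eqref{eq:strong},
\begin{equation}\label{eq:generated}
B=A(\bar z,\bar j)^{\alg}.
\end{equation}
Together with \eqref{eq:full}, this shows that a tight extension $B$ of $A$ is determined by $J(B)$.

\begin{lemma}\label{lem:lattice}
If $B_1,B_2$ are tight over $A$, then so are $B_1B_2$ and $B_1\cap B_2$, and $J(B_1B_2)=J(B_1)\cup J(B_2)$.
\end{lemma}

\begin{proof}
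We have $J(B_1B_2)\supseteq J(B_1)\cup J(B_2)$, and $J(B_1\cap B_2)=J(B_1)\cap J(B_2)$ by \eqref{eq:full}. Since $A$ is strong and transcendence degree is submodular,
\[
2\delta(A)\leq\delta(B_1B_2)+\delta(B_1\cap B_2)\leq\delta(B_1)+\delta(B_2)=2\delta(A).
\]
So both fields are tight. An extra orbit in $J(B_1B_2)$ would make the second inequality strict.
\end{proof}

\subsection{Solving equations}

We use Rado's theorem \cite{Rad42}: \emph{if $X_1,\ldots,X_n$ are finite subsets of a vector space and $\bigcup_{i\in I}X_i$ spans a space of dimension at least $|I|$ for every $I\subseteq\{1,\ldots,n\}$, then there are linearly independent $x_1\in X_1,\ldots,x_n\in X_n$.}

\begin{lemma}\label{lem:solve}
Let $F$ be a field extension of $K$ of transcendence degree $n$, and let $\bar z,\bar j\in F^n$. Suppose that for every non-empty $I\subseteq\{1,\ldots,n\}$ the subtuples indexed by $I$ satisfy
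\[
\td(\bar z_I,\bar j_I/K)\geq|I|\qquad\text{and}\qquad\td(\bar z_I,\bar j_I/C)>|I|.
\]
Then $D$ extends to a derivation of a field containing $F$ in which every $(z_i,j_i)$ is an $\Ex$-point.
\end{lemma}

\begin{proof}
Let $T$ be the $F$-vector space of derivations $v$ of $F$ with $v|_K=\lambda(v)D$ for some $\lambda(v)\in F$. The linear form $\lambda$ is non-zero and has kernel $\Der(F/K)$, so $\dim T=n+1$. For $x\in F$ let $dx\in T^*$ be the form $v\mapsto v(x)$.

We claim that for non-empty $I$ the span $\Lambda_I$ of $\{dz_i,dj_i:i\in I\}$ has dimension greater than $|I|$. Its restriction to $\ker\lambda$ has dimension $e:=\td(\bar z_I,\bar j_I/K)\geq|I|$. If $\lambda\in\Lambda_I$, then $\dim\Lambda_I=e+1$. Otherwise some $v\in T$ with $\lambda(v)=1$ kills $\bar z_I$ and $\bar j_I$. The constants of the differential extension $(F,v)$ of $(K,D)$ are linearly disjoint from $K$ over $C$ \cite[Chapter II, \S1]{Kol73}. So in this case $e=\td(\bar z_I,\bar j_I/C)>|I|$. This proves the claim. In particular $dz_i\neq0$ and $j_i\notin C$.

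Let $F':=F(r_1,t_1,\ldots,r_n,t_n)$ with $r_i,t_i$ indeterminates, and consider on $T\otimes_FF'$ the $n$ forms $\omega_i:=dj_i-r_i\,dz_i$. They have a common zero $v\neq0$.

No non-zero $\mu\in T^*$ vanishes at $v$. Indeed, by the claim Rado's theorem applies in $T^*/F\mu$. It gives $\theta_i\in\{dz_i,dj_i\}$ with $\det(\mu,\theta_1,\ldots,\theta_n)\neq0$. Up to sign, this is a coefficient of $\det(\mu,\omega_1,\ldots,\omega_n)\in F[\bar r]$. So $\mu,\omega_1,\ldots,\omega_n$ is a basis over $F'$, and $\mu(v)\neq0$.

We may therefore scale $v$ so that $\lambda(v)=1$. Then $v$ is a derivation $F\to F'$ extending $D$, with $v(z_i)\neq0$ and $v(j_i)=r_iv(z_i)\neq0$. Extend it to $F'$ by
\[
v(r_i):=t_i\,v(z_i),\qquad v(t_i):=\eta(j_i,r_i,t_i)\,v(z_i).
\]
The first three derivatives of $j_i$ with respect to $z_i$ are now $r_i$, $t_i$ and $\eta(j_i,r_i,t_i)$, as required.
\end{proof}

\subsection{Elementary maps and algebraic closure}

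A \emph{strong isomorphism} is a field isomorphism over $C$ between two strong fields which preserves $\Ex$ in both directions.

\begin{lemma}\label{lem:extend}
Let $f:A\to A'$ be a strong isomorphism, $B$ a tight extension of $A$, $b\in B\setminus A$, and $X\subseteq K$ a finite set. Then $f$ extends to a strong isomorphism $g:B\to B'$ with $g(b)\notin X$.
\end{lemma}

\begin{proof}
Take $\bar z,\bar j$ as in \eqref{eq:generated}. Let $V$ be the image under $f$ of $\Loc(\bar z,\bar j,b/A)$, an irreducible variety of dimension $n$ over $A'$. Consider the conditions
\begin{equation}\label{eq:conditions}
\begin{gathered}
(\bar z',\bar j',b')\in V,\qquad b'\notin X,\\
\text{the }(z_i',j_i')\text{ are $\Ex$-points, new over }A'.
\end{gathered}
\end{equation}
Since $J(A')$ is countable, they form a countable set of differential equations and inequations over $K$.

Let $F$ be the fraction field of $K\otimes_AB$, where $A$ maps to $K$ by $f$. The copy of $(\bar z,\bar j)$ in $F$ satisfies the hypotheses of Lemma \ref{lem:solve}, the first by \eqref{eq:strong} and the second by Fact \ref{fact:AS}. The copy of $B$ meets $K$ only in $A'$, and $f(J(A))=J(A')$. So the copy of $(\bar z,\bar j,b)$ satisfies \eqref{eq:conditions} in a differential field extending $K$. As $\mathcal{K}$ is differentially closed and saturated, \eqref{eq:conditions} has a solution $(\bar z',\bar j',b')$ in $K$.

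By \eqref{eq:strong} for $A'$, this solution is Zariski generic in $V$ over $A'$. So $f$ extends to a field isomorphism $g$ from $B$ onto $B':=A'(\bar z',\bar j')^{\alg}$ taking $(\bar z,\bar j,b)$ to $(\bar z',\bar j',b')$. By Fact \ref{fact:functional}, $g$ takes all $\Ex$-points of $B$ to $\Ex$-points. Hence $\delta(B')\leq\delta(B)=\delta(A')$. Equality holds because $A'$ is strong. Thus $B'$ is strong and $J(B')=g(J(B))$. By Fact \ref{fact:functional} again, every $\Ex$-point of $B'$ comes from one of $B$.
\end{proof}

\begin{proposition}\label{prop:elementary}
Strong isomorphisms are elementary. All elements generic over a strong field $A$ have the same type over $A$.
\end{proposition}

\begin{proof}
Strong isomorphisms preserve atomic formulas and are closed under inverses. To see that they form a back-and-forth system, let $f:A\to A'$ be one and let $b\in K\setminus A$. If $b$ is not generic over $A$, Lemma \ref{lem:extend} extends $f$ to $b$.

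Suppose $b$ is generic, and let $B:=A(b)^{\alg}$. Then $\delta(B)\leq\delta(A)+1$, while every field containing $B$ has $\delta>\delta(A)$. So $B$ is strong, $\delta(B)=\delta(A)+1$, and all $\Ex$-points of $B$ lie in $A^2$.

Some $b'$ is generic over $A'$. Otherwise, by Lemma \ref{lem:lattice}, a single tight extension of $A'$ would contain a transcendence basis of $B$ over $C$, and so would contain $B$. Its predimension would be $\delta(A')=\delta(A)<\delta(B)$, although $B$ is strong.

For any such $b'$, the field $A'(b')^{\alg}$ is likewise strong and has no $\Ex$-points beyond those of $A'$. So any field isomorphism $B\to A'(b')^{\alg}$ extending $f$ and sending $b$ to $b'$ is strong. This proves the first assertion, and the case $f=\mathrm{id}$ gives the second.
\end{proof}

\begin{corollary}\label{cor:acl}
Let $A$ be strong. An $A$-definable subset of $K$ which is finite or strongly minimal contains no element generic over $A$. Moreover, $\acl(A)=A$.
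\end{corollary}

\begin{proof}
If $b$ is generic over $A$, so is every element of the disjoint infinite definable sets $b+C$ and $2b+C$. An $A$-definable set containing $b$ therefore contains both of them, and the first claim follows.

Now suppose a finite $A$-definable set $X$ contains some $b\notin A$. Then $b$ lies in a tight extension of $A$. Lemma \ref{lem:extend} with $f=\mathrm{id}$ gives an elementary map over $A$ which moves $b$ out of $X$, and this is impossible.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Let $S\subseteq K$ be strongly minimal. Enlarge its parameters to a finite tuple $\bar a$ such that $A:=C(\bar a)^{\alg}$ is strong, and let $S^*:=S\setminus\acl(\bar a)$. By Corollary \ref{cor:acl}, each $b\in S$ lies in a tight extension of $A$. By Lemma \ref{lem:lattice} there is a least one, which we call $H_b$.

An automorphism $g$ fixing $\bar a$ preserves $A$ and $\delta$, so $g(H_b)=H_{g(b)}$. The countable set $J(H_b)$ is thus invariant under all automorphisms fixing $\bar a$ and $b$. By saturation,
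\begin{equation}\label{eq:J}
J(H_b)\subseteq\acl(\bar ab).
\end{equation}

\emph{Case 1: $J(H_b)\subseteq\acl(\bar a)$ for some $b\in S^*$.} Every $b'\in S^*$ is conjugate to $b$ over $\acl(\bar a)$. Hence $J(H_{b'})=J(H_b)$, and so $H_{b'}=H_b$. It follows that $S\subseteq H_b$. Since $H_b$ is algebraic over $C$ and finitely many elements, $S$ is non-orthogonal to $C$.

\emph{Case 2: there is no such $b$.} Let $b,b_1,\ldots,b_n\in S^*$ with $b\in\acl(\bar ab_1\ldots b_n)$. The field $B:=H_{b_1}\cdots H_{b_n}$ is tight over $A$ by Lemma \ref{lem:lattice}, and $b\in\acl(B)=B$ by Corollary \ref{cor:acl}. So $H_b\subseteq B$, and
\[
J(H_b)\subseteq J(B)=J(H_{b_1})\cup\cdots\cup J(H_{b_n}).
\]
Pick $j\in J(H_b)\setminus\acl(\bar a)$ and $i$ with $j\in J(H_{b_i})$. By \eqref{eq:J} and exchange,
\[
b\in\acl(\bar aj)\subseteq\acl(\bar ab_i).
\]
Thus $S$ is geometrically trivial.
\end{proof}

\appendix
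\section{Generalities on strongly minimal sets}\label{app}

The following facts are standard, and we include the reasons for completeness. Let $S$ be strongly minimal and defined over a small set $A$ in a saturated structure. It is \emph{geometrically trivial} over $A$ if, for $b,b_1,\ldots,b_n\in S$, the relation $b\in\acl(Ab_1\ldots b_n)$ implies $b\in\acl(Ab_i)$ for some $i$. It is \emph{non-orthogonal} to $C$ if $S\subseteq\acl(C\bar e)$ for some finite tuple $\bar e$.

\subsection*{Exchange}
If $b\in S$ and $c\in\acl(Ab)\setminus\acl(A)$, then $b\in\acl(Ac)$, even when $c\notin S$. Indeed, choose a formula $\varphi(x,y)$ over $A$, true of $(c,b)$, with at most $r$ solutions $x$ for each $y$. If $b\notin\acl(Ac)$, then $\varphi(c,y)$ holds for cofinitely many $y\in S$. The same is true of $r+1$ distinct conjugates of $c$, and a common $y$ gives a contradiction.

\subsection*{Parameters}
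Our proofs give triviality after enlarging any given parameter set $A$ to a suitable small set $A'$. This implies triviality over $A$. For suppose $b\in\acl(Ab_1\ldots b_n)$, where $n\geq2$ and no $b_i$ can be omitted. The $b_i$ are independent over $A$, and after an automorphism over $A$ they are independent over $A'$. By exchange, each $b_k$ is algebraic over $A$, $b$ and the other $b_i$. So $b\in\acl(A'b_i)$ would contradict their independence over $A'$.

\subsection*{Tuples}
A strongly minimal subset of $K^n$ has a finite-to-one coordinate projection onto a strongly minimal subset of $K$. So it was enough to treat $S\subseteq K$ in Theorem \ref{thm:dichotomy}.

\subsection*{Other models}
Triviality passes to elementary submodels containing the parameters. By compactness, an inclusion $S\subseteq\acl(C\bar e)$ is witnessed by a single first-order property of $\bar e$, so non-orthogonality passes to them too. Hence Theorem \ref{thm:dichotomy} holds for the $j$-reduct of every differentially closed field, including the countable saturated one used in \cite{Asl21}.

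\begin{thebibliography}{CDFN22}

\bibitem[AEK21]{AEK21} V.~Aslanyan, S.~Eterovi\'c and J.~Kirby, \emph{Differential existential closedness for the $j$-function}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1417--1429. arXiv:2003.10996.

\bibitem[Asl21]{Asl21} V.~Aslanyan, \emph{Ax-Schanuel and strong minimality for the $j$-function}, Ann. Pure Appl. Logic \textbf{172} (2021). arXiv:1805.03985.

\bibitem[Asl22]{Asl22} V.~Aslanyan, \emph{Adequate predimension inequalities in differential fields}, Ann. Pure Appl. Logic \textbf{173} (2022). arXiv:1803.04753.

\bibitem[CDFN22]{CDFN22} G.~Casale, M.~DeVilbiss, J.~Freitag and J.~Nagloo, \emph{Strong minimality of triangle functions}, arXiv:2205.08684.

\bibitem[CFN20]{CFN20} G.~Casale, J.~Freitag and J.~Nagloo, \emph{Ax-Lindemann-Weierstrass with derivatives and the genus $0$ Fuchsian groups}, Ann. of Math. \textbf{192} (2020), 721--765.

\bibitem[FS18]{FS18} J.~Freitag and T.~Scanlon, \emph{Strong minimality and the $j$-function}, J. Eur. Math. Soc. \textbf{20} (2018), 119--136.

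\bibitem[Hru93]{Hru93} E.~Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic \textbf{62} (1993), 147--166.

\bibitem[Kir09]{Kir09} J.~Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. \textbf{15} (2009), 445--486.

\bibitem[Kol73]{Kol73} E.~R.~Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem[Lan87]{Lang} S.~Lang, \emph{Elliptic Functions}, second edition, Springer, 1987.

\bibitem[Lov77]{Lov77} L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, in: Combinatorial Surveys, Academic Press, 1977, 45--86.

\bibitem[Mar96]{Mar96} D.~Marker, \emph{Model theory of differential fields}, in: Model Theory of Fields, Lecture Notes in Logic 5, Springer, 1996.

\bibitem[PT16]{PT16} J.~Pila and J.~Tsimerman, \emph{Ax-Schanuel for the $j$-function}, Duke Math. J. \textbf{165} (2016), 2587--2605.

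\bibitem[Rad42]{Rad42} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford \textbf{13} (1942), 83--89.

\end{thebibliography}

\end{document}
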